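\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage[algo2e,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\calN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\texttt{opt}}
\newcommand{\Alg}{\texttt{Alg}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\DPB}{\textsc{Disj-Polymatroid-Bases}\xspace}
\newcommand{\DSC}{\textsc{Disj-Set-Cover}\xspace}
\newcommand{\DMB}{\textsc{Disj-Matroid-Bases}\xspace}
\newcommand{\MatrixDB}{\textsc{Disj-Matrix-Bases}\xspace}
\newcommand{\DST}{\textsc{Disj-Spanning-Trees}\xspace}
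\newcommand{\DCSS}{\textsc{Disj-Conn-Spanning-Subhypergraphs}\xspace}

\title{Tight Bounds for Online Disjoint Spanning Trees,\\ Set Covers, and Polymatroid Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Packing disjoint bases of a polymatroid is a common generalization of packing spanning trees and packing set covers. In the online version, elements are colored on arrival and the aim is to make many color classes into bases. Chandrasekaran, Chekuri, and Zhu \cite{CCZ25} gave an $O(\log^2 r)$-competitive randomized algorithm that must be told the rank $r$ in advance. The best lower bound was $\Omega(\log r/\log\log r)$, and a constant ratio for spanning trees had not been ruled out.

We determine the optimal competitive ratio, including its leading constant. It is $(1+o(1))\ln^2 r$ for polymatroids, set covers, and connected spanning subhypergraphs, and it is $(\frac12+o(1))\ln^2 r$ for matroids, matrices, and spanning trees. Our algorithms do not know $r$ and make $O(\log t)$ oracle calls for the $t$-th element. Our lower bounds hold even if $r$ is known and an additive loss depending on $r$ is allowed. This answers the three open questions of \cite{CCZ25} and closes the gap for online disjoint set cover.
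\end{abstract}

\section{Introduction}
Many packing problems ask for a partition of a set of resources into as many parts as possible, each of which can do some job on its own: connect a graph, cover a universe, or span a vector space. C\u{a}linescu, Chekuri, and Vondr\'ak \cite{CCV09} treated such problems together through polymatroids. We study the price of having to build the partition online.

A \emph{polymatroid} is a monotone submodular function $f:2^{\calN}\to\Z_{\ge0}$ with $f(\emptyset)=0$. Its \emph{rank} is $r:=f(\calN)$, which we assume is positive. As in \cite{CCZ25}, any set $S$ with $f(S)=r$ is called a \emph{base}, whether or not it is minimal. The problem \DPB asks for the largest number $\opt(f)$ of pairwise disjoint bases.

\paragraph{Online model.}
We use the model of \cite{CCZ25}. The elements $e_1,e_2,\ldots$ of $\calN$ arrive in an order fixed by an oblivious adversary. At timestep $t$ the algorithm may evaluate $f$ on subsets of $\{e_1,\ldots,e_t\}$, and it must give $e_t$ a permanent color in $\{1,2,\ldots\}$. A \emph{base color} is one whose final color class is a base, and $\Alg(f)$ is the number of base colors. The algorithm has \emph{impure} competitive ratio $\alpha$ if
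\[
\E[\Alg(f)]\ge \opt(f)/\alpha-\beta
\]
on every input, where $\alpha$ and $\beta$ depend only on $r$. The ratio is \emph{pure} if $\beta=0$. The model in \cite{CCZ25} also reveals $r$ at the start. Our algorithms do not need this information, and our lower bounds allow it.

\paragraph{Applications.}
Five special cases are considered in \cite{CCZ25}. In the graph and hypergraph problems, $n$ denotes the number of vertices.
\begin{enumerate}
\item In \DMB, $f$ is the rank function of a matroid, that is, $f(e)\le1$ for all $e$. This includes \MatrixDB, where the elements are vectors, and \DST, where they are the edges of a connected multigraph and $r=n-1$.
\item In \DSC, the elements are hyperedges and $f(S)$ counts the vertices covered by $S$. The bases are the set covers, and $r=n$.
\item In \DCSS, the elements are the hyperedges of a connected hypergraph and $f(S)$ is $n$ minus the number of components formed by $S$. Adding one new vertex to every hyperedge turns an instance of \DSC into an equivalent instance of this problem.
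\end{enumerate}

\paragraph{Prior work in the offline setting.}
The standard upper bound on $\opt(f)$ is
\[
k^*(f):=\min_{A\subseteq\calN:\,f(A)<r}\left\lfloor\frac{\sum_{e\in\calN}(f(A+e)-f(A))}{r-f(A)}\right\rfloor .
\]
For matroids it equals $\opt(f)$ \cite{Edm65}. In general, a uniformly random coloring with a suitable number of colors yields $\Omega(k^*(f)/\log r)$ bases \cite{CCV09}, which extends earlier results for set covers \cite{FHKS02} and for hypergraph connectivity \cite{CS07}. Recently, B\'erczi et al.\ \cite{BCCLR26} showed how to find $\lfloor k^*(f)/d\rfloor$ disjoint bases when $f(e)\le d$ for all $e$.

\paragraph{Prior work in the online setting.}
Pananjady, Bagaria, and Vaze \cite{PBV15} introduced online \DSC and obtained ratio $O(\log n)$ when the minimum degree, which equals $k^*(f)$, is given in advance. Emek, Goldbraikh, and Kantor \cite{EGK19} removed this assumption with a randomized $O(\log^2n)$-competitive algorithm. They also proved a lower bound of $\Omega(\log n/\log\log n)$, valid even when the minimum degree is known. Bienkowski, Byrka, and Je\.z \cite{BBJ25} achieved impure ratio $O(\log^2 n)$ deterministically and posed the remaining gap as an open problem.

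Chandrasekaran, Chekuri, and Zhu \cite{CCZ25} extended the $O(\log^2r)$ bound to all polymatroids. Their algorithm uses $r$, and it computes a strength decomposition by submodular minimization at every timestep. They asked three questions. Is a constant ratio possible for spanning trees or matroids? Can the lower bound for polymatroids be raised to $\Omega(\log r)$ for the impure ratio, or to $\Omega(\log^2r)$ for the pure ratio? Is a polylogarithmic ratio possible when $r$ is unknown? They note that the last question appears to be open already for set covers.

\subsection{Our Results}
Our first result removes the need to know $r$ and sharpens the ratio. Throughout, $o(1)$ refers to the limit $r\to\infty$ and is uniform over all inputs of rank $r$.

\begin{theorem}\label{thm:upper}
There is a randomized online algorithm for \DPB that receives no advance information and satisfies $\E[\Alg(f)]\ge k^*(f)/\alpha(r)$, where $\alpha(r)$ is finite for every $r\ge1$ and
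\[
\alpha(r)=(1+o(1))\ln^2r .
\]
For \DMB, a variant of the algorithm achieves $\alpha(r)=(\frac12+o(1))\ln^2r$. At timestep $t$, both versions make $O(\log t)$ oracle calls and sample $O(1)$ real random variables.
\end{theorem}

Both constants are optimal. The next two theorems apply to algorithms with unlimited computing power that know the vertex set in advance.

\begin{theorem}\label{thm:tree}
Every randomized online algorithm for \DST has impure competitive ratio at least $\frac12\ln^2n-O(\ln n\ln\ln n)$.
\end{theorem}

\begin{theorem}\label{thm:cover}
Every randomized online algorithm for \DSC has impure competitive ratio at least $(1-o(1))\ln^2n$.
\end{theorem}

Graphic matroids are represented by signed incidence vectors, and \DSC reduces to \DCSS. The three theorems therefore settle all six problems, for both the pure and the impure ratio.

\begin{center}\small
\begin{tabular}{llll}
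\toprule
Objects packed & Previous lower bound & Previous upper bound & Optimal ratio\\
\midrule
Spanning trees, matrix bases, & $\Omega(1)$ & $O(\log^2r)$, $r$ known & $(\frac12+o(1))\ln^2r$\\
\quad matroid bases &&&\\[2pt]
Set covers, connected subhypergraphs, & $\Omega(\log r/\log\log r)$ & $O(\log^2r)$, $r$ known & $(1+o(1))\ln^2r$\\
\quad polymatroid bases &&&\\
\bottomrule
\end{tabular}
\end{center}

The same constructions give a tight lower bound of $(1-o(1))\ln n$ on the impure ratio when $k^*(f)$ is known; see Remark~\ref{rem:known}.

\subsection{Technical Background and Overview}
We follow the general plan of \cite{EGK19,CCZ25}: attach to each element a rough estimate of $k^*$, show that few elements receive a small estimate, and guess the correct scale at random. We replace the quotient-based estimate of \cite{CCZ25} by a greedy one. Each element goes into the first \emph{layer} that does not span it. For graphs, these layers are the successive spanning forests familiar from sparse connectivity certificates \cite{NI92}, whose indices have also been used as sampling parameters for cut sparsification \cite{FHHP11}. We show that in any polymatroid, the first $k/\delta$ layers retain a $1-\delta$ fraction of the parameter $k\le k^*$.

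The constants come from a budget calculation. To achieve ratio $\rho$, color $c$ should become a base once $k^*\ge k:=\rho c$. For this it suffices that the color receives each relevant element with probability about $(\ln r)/k$ \cite{CCV09}. An element of layer $\ell$ is relevant only for $k$ roughly between $\ell$ and $\ell r$, so its total probability is about
\[
\int_\ell^{\ell r}\frac{\ln r}{k}\cdot\frac{dk}{\rho}=\frac{\ln^2r}{\rho}.
\]
In a matroid, elements of low layers are needed only near the end of the sampling process, when little rank is missing. This lets us replace $\ln r$ in the integrand by $\ln(\ell r/k)$, which halves the integral. To avoid knowing $r$, each element uses its position within its layer instead, and a small heavy-tailed component corrects the resulting errors.

The lower bounds show that this budget cannot be reduced. A prefix of the input is colored first. The adversary then chooses a scale $k$ and supplies everything except a set of bottlenecks of size $k$; adversaries that complete an input around bottleneck vertices appear already in \cite{PBV15}. Our prefixes force one logarithmic loss at each scale and a second one for not knowing the scale. For graphs, a star suffices. For set covers, we use a prefix with several stages, in which the uncovered vertices always far outnumber the choices open to the algorithm.

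\section{Preliminaries}\label{sec:prelim}
We write $[m]:=\{1,\ldots,m\}$, $f_A(S):=f(A\cup S)-f(A)$, and $\spn(S):=\{e:f_S(e)=0\}$. We use the following consequences of monotonicity and submodularity without comment:
\begin{itemize}
\item $f_A(e)$ is nonincreasing in $A$ and is at most $r-f(A)$;
\item $\sum_{e\in S}f_A(e)\ge f_A(S)$;
\item if $R\subseteq\spn(S)$, then $\spn(R)\subseteq\spn(S)$ and $f_A(R)\le f_A(S)$ for all $A$.
\end{itemize}
Elements with $f(e)=0$ have no effect on any color class. We give them color $1$ and ignore them from now on.

\begin{definition}
For a real $k>0$, a set $B\subseteq\calN$ is \emph{$k$-rich} if $\sum_{e\in B}f_A(e)\ge k\,(r-f(A))$ for every $A\subseteq\calN$.
\end{definition}

Thus $k^*:=k^*(f)$ is the largest integer $k$ for which $\calN$ is $k$-rich. Every base is $1$-rich, so $1\le\opt(f)\le k^*$. For real $i\ge1$ we define
\[
\lambda(i):=16+\ln i,\qquad \eps(i):=\lambda(i)^{-1/4}\le\tfrac12,\qquad\text{and}\qquad L:=\lambda(r).
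\]
The quantity $L$ appears only in the analysis.

\section{An Optimal Algorithm Without Knowledge of the Rank}\label{sec:alg}
We describe the algorithm in Section~\ref{sec:desc} and study its layers in Section~\ref{sec:struct}. Section~\ref{sec:sample} identifies sampling probabilities that suffice to produce a base. Section~\ref{sec:ratio} verifies that the algorithm provides them when $r$ is large, and Section~\ref{sec:small} treats the remaining values of $r$.

\subsection{Algorithm Description}\label{sec:desc}
The algorithm maintains layers $F_1,F_2,\ldots$, all initially empty. An arriving element $e$ is added to the first layer that does not span it. The number of this layer is the \emph{level} $\ell(e)$. The size of the layer just after the insertion is the \emph{position} $i(e)$, and $w(e):=\ell(e)\,i(e)$ is the \emph{score}. These three numbers are deterministic. The color is then chosen as in Algorithm~\ref{alg:main}. The general version and the matroid version differ only in the density $\psi$ on $[0,1]$:
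\[
\psi(\xi):=1\quad\text{(general version)},\qquad\qquad \psi(\xi):=2(1-\xi)\quad\text{(matroid version)}.
\]

\begin{algorithm2e}[ht]
\caption{Online coloring by layers}\label{alg:main}
\DontPrintSemicolon
\LinesNumbered
Sample $U$ uniformly from $[0,1]$, and set $F_\ell\gets\emptyset$ for all $\ell\ge1$\;
\For{each arriving element $e$}{
 $\ell\gets\min\{j: f_{F_j}(e)>0\}$;\quad $F_\ell\gets F_\ell+e$;\quad $i\gets|F_\ell|$\;
 \eIf{$\ell=1$ and $U\le\eps(i)$}{
  $C(e)\gets1$ \quad (we say that $e$ is \emph{reserved})\;
 }{
  With probability $\eps(i)$, sample $Y$ from the Cauchy density $1/(\pi(1+y^2))$\;
  With the remaining probability, sample $\xi$ from $\psi$ and set $Y\gets\lambda(i)\,\xi$\;
  $C(e)\gets\min\{\lceil\ell\exp(Y)\rceil,\ \ell i\}$\;
 }
}
\end{algorithm2e}

All random choices are independent. In particular, the colors are independent once $U$ is fixed.

\subsection{Structural Properties of the Layers}\label{sec:struct}

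\begin{lemma}\label{lem:layers}
\begin{enumerate}
\item At all times, $F_\ell$ spans every arrived element of level greater than $\ell$. At the end, $F_1$ is a base.
\item The level of $e_t$ can be found with $O(\log t)$ oracle calls.
\item Every position is at most $r$, and for every $X\ge0$ at most $XL$ elements have score at most $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
An element of level greater than $\ell$ was spanned by $F_\ell$ on arrival, and layers only grow. This proves the first statement. It also shows that $\spn(F_1)\supseteq\spn(F_2)\supseteq\cdots$ at all times. Since $F_t$ is empty when $e_t$ arrives, binary search over $[t]$ finds the level.

Each insertion raises the value of a layer by at least one, so positions are at most $r$. An element is determined by its level and position. Hence at most $\sum_{i=1}^r\lfloor X/i\rfloor\le X(1+\ln r)\le XL$ elements have score at most $X$.
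\end{proof}

From now on $F_\ell$ denotes the final layer. The next lemma lets us disregard high levels.

\begin{lemma}\label{lem:cert}
If $\calN$ is $k$-rich and $x$ is a positive integer, then $B:=F_1\cup\cdots\cup F_x$ is $(1/k+1/x)^{-1}$-rich.
\end{lemma}
\begin{proof}
Fix $A\subseteq\calN$, and let $R:=\calN\setminus B$ and $\sigma:=\sum_{e\in B}f_A(e)$. Each of $F_1,\ldots,F_x$ spans $R$, so
\[
\sigma\ge\sum_{\ell=1}^xf_A(F_\ell)\ge x\,(f(A\cup R)-f(A)).
\]
On the other hand, the elements of $R$ have zero marginal value with respect to $A\cup R$, so
\[
\sigma\ge\sum_{e\in B}f_{A\cup R}(e)=\sum_{e\in\calN}f_{A\cup R}(e)\ge k\,(r-f(A\cup R)).
\]
Dividing by $x$ and by $k$ respectively and adding gives $\sigma(1/x+1/k)\ge r-f(A)$.
\end{proof}

\subsection{Non-uniform Sampling Gives a Base}\label{sec:sample}
The following lemma refines the sampling bounds of Karger \cite{Kar98} for matroids and of \cite{CCV09} for polymatroids. As in those works, we track the expected missing rank. The new feature is that elements enter the process at different times.

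\begin{lemma}\label{lem:sample}
Let $\calN$ be $k$-rich and let $0<\delta\le\frac14$. Put
\[
x:=\lceil k/\delta\rceil,\qquad w_0:=\delta^2k/L,\qquad \kappa:=(1-2\delta)k,\qquad T:=\ln(r/\delta)/\kappa .
\]
Call $e$ \emph{relevant} if $\ell(e)\le x$ and $w(e)>w_0$. For relevant $e$, define $T_e$ by one of the following rules:
\begin{enumerate}
\item[(a)] $T_e:=T$, for an arbitrary polymatroid;
\item[(b)] $T_e:=\min\{T,\ \ln(w(e)/w_0)/\kappa\}$, for a matroid.
\end{enumerate}
A random set that contains each relevant $e$ independently with probability at least $T_e$ is a base with probability at least $1-\delta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cert}, the set $B:=F_1\cup\cdots\cup F_x$ is $(1-\delta)k$-rich. We run a process over the time interval $[0,T]$. A relevant element $e$ is \emph{awake} during the last $T_e$ units of time, and other elements are never awake. Each element has an independent Poisson clock of rate $1$. Let $S(\tau)$ consist of the elements whose clock has rung, while they were awake, by time $\tau$. The events $e\in S(T)$ are independent and have probability $1-\exp(-T_e)\le T_e$. So the random set in the lemma can be coupled to contain $S(T)$.

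Let $D(\tau):=\E[r-f(S(\tau))]$, so that $D(0)=r$. The function $D$ is continuous. Away from the finitely many wake-up times,
\begin{equation}\label{eq:ode}
D'(\tau)=-\E\Big[\sum_{e\text{ awake}}f_{S(\tau)}(e)\Big]\le-(1-\delta)kD(\tau)+\E\Big[\sum_{e\in B\text{ not awake}}f_{S(\tau)}(e)\Big].
\end{equation}
We claim that $D(\tau)\le r\exp(-\kappa\tau)$.

In case (a), at most $w_0L=\delta^2k$ elements of $B$ are not awake, by Lemma~\ref{lem:layers}. Each of them has marginal value at most $r-f(S(\tau))$. So $D'\le-(1-\delta-\delta^2)kD\le-\kappa D$, and the claim follows.

In case (b), an element of $B$ that is not awake at time $\tau$ has score at most $w_0\exp(\kappa(T-\tau))$. By Lemma~\ref{lem:layers}, there are at most $Lw_0\exp(\kappa(T-\tau))=\delta kr\exp(-\kappa\tau)$ such elements, and each has marginal value at most $1$. Put $\Delta(\tau):=D(\tau)-r\exp(-\kappa\tau)$. Since $\kappa+\delta k=(1-\delta)k$, inequality \eqref{eq:ode} gives $\Delta'\le-(1-\delta)k\Delta$. As $\Delta(0)=0$, we get $\Delta\le0$, which is the claim.

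In both cases $D(T)\le\delta$. The missing rank is a nonnegative integer, so it is zero with probability at least $1-\delta$.
\end{proof}

\subsection{Competitive Ratio Analysis}\label{sec:ratio}
Let $p_e(c)$ be the probability that $e$ receives color $c$, given that it is not reserved.

\begin{lemma}\label{lem:prob}
Let $c\le w(e)$ be a color and write $\ell=\ell(e)$. In both versions of the algorithm,
\begin{equation}\label{eq:cauchy}
p_e(c)\ge\frac{L^{-1/4}}{\pi c\,(1+\ln^2(c/\ell))}.
\end{equation}
If moreover $c>\ell$, then
\begin{equation}\label{eq:main}
p_e(c)\ge\frac{1-L^{-1/4}}{cL}\ \text{ (general version)},\qquad
p_e(c)\ge\frac{2(1-L^{-1/4})\ln(w(e)/c)}{cL^2}\ \text{ (matroid version)}.
\end{equation}
\end{lemma}
\begin{proof}
Write $i=i(e)$ and $\lambda=\lambda(i)\in[16,L]$. The element receives color $c$ whenever $Z:=\ell\exp(Y)$ lies in $(c-1,c]$.

If $Y$ is Cauchy, then $Z$ has density $1/(\pi z(1+\ln^2(z/\ell)))$. This is nonincreasing on $(0,\infty)$, because $1+2y/(1+y^2)\ge0$ for all real $y$. So the interval $(c-1,c]$ has probability at least the density at $c$. Together with $\eps(i)\ge L^{-1/4}$, this gives \eqref{eq:cauchy}.

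If $Y=\lambda\xi$, then $Z$ has the nonincreasing density $\psi(\ln(z/\ell)/\lambda)/(\lambda z)$ on $[\ell,\ell\exp(\lambda)]$. This range contains $(c-1,c]$ when $\ell<c\le\ell i$. The density at $c$ is $1/(c\lambda)$ in the general version. In the matroid version it is $2(\lambda-\ln(c/\ell))/(c\lambda^2)\ge2\ln(w(e)/c)/(c\lambda^2)$. This branch is taken with probability $1-\lambda^{-1/4}$. Both $(1-\lambda^{-1/4})/\lambda$ and $(1-\lambda^{-1/4})/\lambda^2$ decrease for $\lambda\ge16$, so \eqref{eq:main} follows.
\end{proof}

For the rest of this subsection, $r$ exceeds a sufficiently large absolute constant, and the matroid version is run only on matroids. Set $\delta:=L^{-1/8}$ and
\[
\rho:=\begin{cases}(1+3\delta)L^2&\text{in the general version,}\\ (1+3\delta)L^2/2&\text{in the matroid version,}\end{cases}
\qquad
k_c:=\begin{cases}cL^{3/2}&\text{if }c\le L,\\ c\rho&\text{if }c>L.\end{cases}
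\]
Note that $cL^{3/2}\le k_c\le c\rho$ for every color $c$.

\begin{lemma}\label{lem:color}
If $k_c\le k^*$, then $c$ is a base color with probability at least $1-\delta-\eps(L^{1/4})=1-o(1)$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:sample} with $k=k_c$, using rule (a) for the general version and rule (b) for the matroid version. Here $w_0=k_cL^{-5/4}\ge cL^{1/4}$, so every relevant element has $w(e)>cL^{1/4}\ge c$. In particular, a relevant element of level $1$ has position greater than $L^{1/4}$. Hence no relevant element is reserved if $U>\eps(L^{1/4})$. Fix such a value of $U$. It remains to check that $p_e(c)\ge T_e$ for every relevant $e$.

Suppose first that $c\le L$ or $c\le\ell(e)$. Since $\ell(e)\le\lceil k_c/\delta\rceil\le cL^3$, we have $L^{-3}\le c/\ell(e)\le L$. By \eqref{eq:cauchy},
\[
p_e(c)\ge\frac{L^{-1/4}}{\pi c\,(1+9\ln^2L)}\ge\frac{2L}{cL^{3/2}}\ge T\ge T_e .
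\]

Otherwise $k_c=c\rho$ and $c>\ell(e)$, so \eqref{eq:main} applies, with $L^{-1/4}=\delta^2$. For large $r$,
\[
(1-\delta^2)(1-2\delta)(1+3\delta)\ge1+\delta/2\ge\ln(r/\delta)/L .
\]
In the general version this gives
\[
p_e(c)\ge\frac{1-\delta^2}{cL}\ge\frac{\ln(r/\delta)}{(1-2\delta)c\rho}=T_e .
\]
In the matroid version, using $w_0\ge c$, it gives
\[
p_e(c)\ge\frac{2(1-\delta^2)\ln(w(e)/c)}{cL^2}\ge\frac{\ln(w(e)/w_0)}{(1-2\delta)c\rho}\ge T_e .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:large}
$\E[\Alg(f)]\ge(1-o(1))\,k^*/\rho$.
\end{lemma}
\begin{proof}
Suppose $k^*<L^{3/2}$. With probability $\eps(r)=L^{-1/4}$ we have $U\le\eps(r)$. Then the whole base $F_1$ is reserved and gets color $1$. So $\E[\Alg(f)]\ge L^{-1/4}\ge k^*/\rho$.

If $L^{3/2}\le k^*\le L^{5/2}$, then Lemma~\ref{lem:color} applies to $\lfloor k^*/L^{3/2}\rfloor\ge k^*/(2L^{3/2})\ge k^*/\rho$ colors. If $k^*>L^{5/2}$, then it applies to at least $\lfloor k^*/\rho\rfloor\ge(1-2L^{-1/2})k^*/\rho$ colors. Linearity of expectation finishes both cases.
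\end{proof}

\subsection{Small Rank}\label{sec:small}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Lemma~\ref{lem:large} gives the asymptotic ratios, and Lemma~\ref{lem:layers} bounds the number of oracle calls. It remains to show that the ratio is finite for each fixed $r\ge1$. Choose an integer $K\ge\max\{16L,r\}$, depending only on $r$, such that
\[
\frac{L^{-1/4}}{\pi(1+\ln^2(4K))}\ge\frac{2\ln(4r)}{K}.
\]
If $k^*<K$, then reserving $F_1$ gives $\E[\Alg(f)]\ge\eps(r)\ge\eps(r)k^*/K$.

Otherwise, take a color $c\le k^*/K$ and apply Lemma~\ref{lem:sample}(a) with $k=Kc$ and $\delta=\frac14$. Relevant elements satisfy $w(e)>c$ and $c/r\le\ell(e)\le4Kc$. So \eqref{eq:cauchy} gives $p_e(c)\ge2\ln(4r)/(Kc)=T$. No element is reserved when $U>\frac12$. Hence $c$ is a base color with probability at least $\frac12\cdot\frac34$, and $\E[\Alg(f)]\ge\frac38\lfloor k^*/K\rfloor\ge3k^*/(16K)$.
\end{proof}

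\section{Lower Bound for Online \DST}\label{sec:tree}
Section~\ref{sec:avg} gives an averaging argument that is common to both lower bounds. Section~\ref{sec:star} applies it to graphs.

\subsection{Averaging over Scales}\label{sec:avg}
\begin{lemma}\label{lem:avg}
Let $0=k_0<k_1<\cdots<k_s$, let $\theta_1\ge\cdots\ge\theta_s>0$, and let $\eta\ge0$. Fix an online algorithm with impure competitive ratio $\alpha$ on inputs of rank $r$. Suppose that for every integer $M\ge1$ there are random inputs $I_1,\ldots,I_s$ of rank $r$ with a common, possibly random, prefix, whose elements carry nonnegative weights summing to $M$. Let $y_c$ be the total weight of the prefix elements that receive color $c$. Suppose that for every $j\in[s]$:
\begin{enumerate}
\item[(i)] $I_j$ always contains $Mk_j$ disjoint bases;
\item[(ii)] on $I_j$, the expected number of base colors $c$ with $y_c<\theta_j$ is at most $\eta Mk_j$.
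\end{enumerate}
Then
\[
\frac1\alpha\le\eta+\frac1\Lambda,\qquad\text{where}\quad\Lambda:=\sum_{j=1}^s\theta_j(k_j-k_{j-1}).
\]
\end{lemma}
\begin{proof}
The algorithm colors the prefix in the same way on all $s$ inputs. Let $N_j:=|\{c:y_c\ge\theta_j\}|$ and $\theta_{s+1}:=0$. By (i) and (ii), $\E[N_j]\ge(1/\alpha-\eta)Mk_j-\beta$. For a single color $c$, the sum of $\theta_j-\theta_{j+1}$ over those $j$ with $y_c\ge\theta_j$ telescopes to at most $y_c$. Therefore
\[
M=\E\Big[\sum_cy_c\Big]\ge\sum_{j=1}^s(\theta_j-\theta_{j+1})\E[N_j]\ge(1/\alpha-\eta)M\Lambda-\beta\theta_1 ,
\]
where we used $\sum_j(\theta_j-\theta_{j+1})k_j=\Lambda$. Divide by $M$ and let $M\to\infty$.
\end{proof}

\subsection{Instance Description and Analysis}\label{sec:star}
Let $r=n-1$ be large, and recall that $L=16+\ln r$. The vertices are a center and $r$ leaves. The prefix consists of $M$ copies of the edge from the center to each leaf, each copy having weight $1/r$.

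The scales are the integers $k$ with $L^3\le k\le r/L^4$. At scale $k$, choose uniformly at random $g:=\lfloor r/k\rfloor$ disjoint \emph{clusters} of $k$ leaves each. Form a forest from a spanning path in each cluster and an edge from each unclustered leaf to the center. After the prefix, $Mk$ copies of this forest arrive.

Each cluster is joined to the center by $Mk$ prefix edges. One such edge per cluster, together with one copy of the forest, forms a spanning tree. So there are $Mk$ disjoint spanning trees. Conversely, a base color must have a prefix edge into every cluster. We use the thresholds
\[
\theta(k):=\frac1k\ln\frac{r}{kL^3},
\]
which are positive and decreasing over the range of scales.

\begin{lemma}\label{lem:hit}
A fixed set $S$ of at most $r\theta(k)$ leaves meets every cluster with probability at most $4/L^3$.
\end{lemma}
\begin{proof}
Put $u:=|S|/(r-k)$. Then $ku\le k\theta(k)(1+2k/r)\le k\theta(k)+2/L^3$. Also $u\le2L/k\le\frac12$, so $ku^2\le4/L$. Since $1-u\ge\exp(-u-u^2)$ on $[0,\frac12]$, a given cluster avoids $S$ with probability
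\[
p\ge(1-u)^k\ge\tfrac12\exp(-k\theta(k))=\frac{kL^3}{2r}.
\]
The number $X$ of clusters that avoid $S$ thus has mean $gp\ge L^3/4$.

Given that one cluster avoids $S$, any other cluster is a uniform $k$-subset of the remaining $r-k$ leaves, which still include all of $S$. It then avoids $S$ with probability at most $p$. Hence $\operatorname{Var}X\le\E X$, and Chebyshev's inequality gives $\Pr[X=0]\le1/\E X\le4/L^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Fix a scale $k$ and condition on the coloring of the prefix, which is independent of the clusters. Only colors with at least $g$ prefix edges can become bases, and there are at most $Mr/g\le2Mk$ of these. The prefix edges of a color with $y_c<\theta(k)$ touch fewer than $r\theta(k)$ leaves. By Lemma~\ref{lem:hit}, condition (ii) of Lemma~\ref{lem:avg} holds with $\eta=8/L^3$. Moreover,
\[
\Lambda\ge\sum_k\theta(k)\ge\int_{L^3+1}^{r/L^4}\ln\Big(\frac{r}{zL^3}\Big)\frac{dz}{z}=\tfrac12\ln^2r-O(\ln r\ln\ln r).
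\]
Lemma~\ref{lem:avg} now gives $\alpha\ge(8/L^3+1/\Lambda)^{-1}\ge\frac12\ln^2r-O(\ln r\ln\ln r)$.
\end{proof}

\section{Lower Bound for Online \DSC}\label{sec:cover}
In \DSC, later arrivals cannot merge vertices into clusters, so all potential bottlenecks must be present in the prefix. We plant many families of disjoint covers there, in a way that resembles the partition systems used in hardness proofs for set cover \cite{Fei98}. The families are orthogonal, so a color of small weight can be aligned with only a few of them. Section~\ref{sec:inst} describes the input, Section~\ref{sec:props} proves two properties of it, and Section~\ref{sec:coveranalysis} applies Lemma~\ref{lem:avg}.

\subsection{Instance Description}\label{sec:inst}
Fix an integer $J\ge3$, and let $n$ be sufficiently large in terms of $J$. Put
\[
\Gamma:=J^2,\qquad h:=\lfloor n^{1/(J+4)}\rfloor,
\]
and let $q$ be a prime with $\ln^3h\le q\le2\ln^3h$.

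\paragraph{Hyperedges of the prefix.}
For each $g\in[\Gamma]$, \emph{group} $g$ has one hyperedge for each pair in $\F_q^3\times[h^g]$, repeated $M$ times. Each copy has weight $1/(\Gamma q^3h^g)$, so the total weight is $M$. The groups arrive in the order $\Gamma,\Gamma-1,\ldots,1$.

\paragraph{Scales and blocks.}
Let $b_1:=h$ and $b_{j+1}:=b_j+\lceil b_j/J\rceil$, and let $b_s$ be the last term that is at most $h^{\Gamma-J}$. Then $s=O_J(\ln h)$. The scales are $k_j:=qb_j$.

Fix $b\in\{b_1,\ldots,b_s\}$. For $i\in[J]$, \emph{stage} $i$ of $b$ is the group $g_i:=\lceil\log_hb\rceil+J+1-i$. The stages arrive in the order $1,\ldots,J$, and
\[
h^{J+1-i}\le h^{g_i}/b\le h^{J+2-i}.
\]
Fix $\lfloor h^{g_i}/b\rfloor$ disjoint intervals of length $b$ in $[h^{g_i}]$. A \emph{block} of stage $i$ is given by a point $z\in\F_q^3$ and one of these intervals, and it consists of the $Mb$ corresponding hyperedges. The number $m_i$ of blocks of stage $i$ satisfies
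\begin{equation}\label{eq:blocks}
h\le m_i\le q^3h^{J+2-i}\qquad\text{and}\qquad m_i\ge(1-1/h)\,q^3h^{g_i}/b .
\end{equation}

\paragraph{Vertices.}
A \emph{direction} is one of the $q^2$ linear forms $\tau(z)=z_0+\tau_1z_1+\tau_2z_2$ on $\F_q^3$. The \emph{$\tau$-label} of a block with point $z$ is $\tau(z)$. In each stage, every label occurs equally often. A \emph{profile} is a vector $a\in\Z_{\ge0}^J$ with $\sum_ia_i=q$. For each profile, fix a partition of $\F_q$ into sets $P_1(a),\ldots,P_J(a)$ of sizes $a_1,\ldots,a_J$.

For every triple $(b,\tau,a)$, create $h^{J+3}$ vertices of \emph{type} $(b,\tau,a)$. For each $i\in[J]$ and each $j\in P_i(a)$, such a vertex picks a uniformly random block with $\tau$-label $j$ in stage $i$ of $b$. All picks are independent. The vertex belongs to the hyperedges of its $q$ picked blocks and to no other hyperedge of the prefix.

This creates at most $sq^2(q+1)^Jh^{J+3}<n$ vertices. We bring the total to $n$ with dummy vertices that lie in every hyperedge, and call the vertex set $V$.

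\paragraph{The rest of the input.}
At scale $k=qb$, choose a direction $\tau$ uniformly at random, independently of the prefix. Let $W$ be the set of vertices whose type is $(b,\tau,a)$ for some profile $a$. After the prefix, $Mk$ copies of the hyperedge $V\setminus W$ arrive.

This input has $Mk$ disjoint set covers. Indeed, for $j\in\F_q$ and $o\in[Mb]$, take the $o$-th hyperedge of every block with $\tau$-label $j$, in all $J$ stages of $b$. These $Mk$ families are disjoint. Each covers $W$, because every vertex of $W$ picked a block with label $j$. Adding one copy of $V\setminus W$ to each family completes the covers. Conversely, a base color must cover $W$ by hyperedges from the stages of $b$.

\subsection{Structural Properties}\label{sec:props}
Fix a scale $k=qb$ and fix the random bits of the algorithm. Rename the colors in order of first use, so that the colors used on the prefix lie in $[2Mq^3h^\Gamma]$.

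For a color $c$, let $S_i$ be the set of blocks of stage $i$ that contain a hyperedge of color $c$, and let $\varphi_i:=|S_i|/m_i$. For a direction $\tau$, let $\varphi_{ij}$ be the fraction of the stage-$i$ blocks with $\tau$-label $j$ that lie in $S_i$. The average of $\varphi_{ij}$ over $j\in\F_q$ is $\varphi_i$. We call $c$ \emph{balanced} for $\tau$ if
\[
\sum_{j\in\F_q}(\varphi_{ij}-\varphi_i)^2\le1/q\qquad\text{for every }i\in[J].
\]

\begin{lemma}\label{lem:balanced}
For every outcome of the prefix, the expected number of colors that are not balanced for a uniformly random direction is at most $JMk/q$.
\end{lemma}
\begin{proof}
Fix a color and a stage $i$. Let $u(z)$ be the fraction of the blocks with point $z$ that lie in $S_i$, minus $\varphi_i$. With $z$ uniform in $\F_q^3$, we have $\E u=0$ and $\E u^2\le\varphi_i$. Let $u_\tau:=\E[u\mid\tau(z)]$. Then
\[
\E[uu_\tau]=\E u_\tau^2=\frac1q\sum_j(\varphi_{ij}-\varphi_i)^2 .
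\]
Distinct directions are linearly independent forms, so their values at $z$ are independent. The mean-zero functions $u_\tau$ are therefore pairwise orthogonal, and Bessel's inequality gives $\sum_\tau\E u_\tau^2\le\varphi_i$. So at most $q^2\varphi_i$ of the $q^2$ directions violate the condition in stage $i$.

It follows that the color is unbalanced with probability at most $\sum_i\varphi_i$. A block contains at most $Mb$ colors, so for each $i$ the sum of $\varphi_i$ over all colors is at most $Mb=Mk/q$.
\end{proof}

Next we show that a color gains little from seeing a stage, as long as many vertices are uncovered. Fix a direction $\tau$, a color $c$, and a profile $a$. For $0\le i\le J$, let $U_i$ be the set of vertices of type $(b,\tau,a)$ that are not covered by the hyperedges of color $c$ in the first $i$ stages. For a set $S$ of blocks of stage $i$, let $p_i(S)$ be the probability that a vertex of this type picks no block of $S$.

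We call $c$ \emph{lucky} if, for some profile $a$, some stage $i$, and some set $S$ with $p_i(S)|U_{i-1}|\ge16m_i$, fewer than $p_i(S)|U_{i-1}|/2$ vertices of $U_{i-1}$ pick no block of $S$.

\begin{lemma}\label{lem:lucky}
For each direction $\tau$, the expected number of lucky colors in $[2Mq^3h^\Gamma]$ is at most $Mk/q$.
\end{lemma}
\begin{proof}
Fix $c$, $a$, and $i$, and condition on all hyperedges that arrive before stage $i$. This determines $U_{i-1}$, since the algorithm is online, and it leaves the picks in stage $i$ independent and uniform. By the Chernoff bound, a fixed set $S$ with $p_i(S)|U_{i-1}|\ge16m_i$ witnesses luck with probability at most $\exp(-p_i(S)|U_{i-1}|/8)\le\exp(-2m_i)$. There are $2^{m_i}$ sets $S$, so some set is a witness with probability at most $\exp(-m_i)\le\exp(-h)$. Summing over $c$, $a$, and $i$, the expected number of lucky colors is at most
\[
2Mq^3h^\Gamma\cdot(q+1)^J\cdot J\exp(-h)\le M\le Mk/q .\qedhere
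\]
\end{proof}

\subsection{Competitive Ratio Analysis}\label{sec:coveranalysis}
We use the thresholds
\[
\theta(k):=\Big(1-\frac2J\Big)\frac{J^2\ln h}{\Gamma k}.
\]

\begin{lemma}\label{lem:light}
If $y_c<\theta(k)$ and $c$ is balanced for $\tau$ and not lucky, then $c$ is not a base color.
\end{lemma}
\begin{proof}
If $c$ has weight $y$ in stage $i$, then it has $\Gamma q^3h^{g_i}y$ hyperedges there. By \eqref{eq:blocks}, $\varphi_i\le\Gamma by/(1-1/h)$. Since $h\ge J$, summing over the stages gives
\begin{equation}\label{eq:density}
\sum_{i=1}^J\varphi_i\le\frac{\Gamma b\,\theta(k)}{1-1/h}\le\Big(1-\frac1J\Big)\frac{J^2\ln h}{q}.
\end{equation}

We first find a profile $a$ with $a_i\varphi_i\le\ln h$ for all $i$. If some $\varphi_i$ is zero, take $a_i=q$. Otherwise, the Cauchy--Schwarz inequality and \eqref{eq:density} give
\[
\sum_{i=1}^J\Big\lfloor\frac{\ln h}{\varphi_i}\Big\rfloor\ge\frac{J^2\ln h}{\sum_i\varphi_i}-J\ge\frac{q}{1-1/J}-J\ge q,
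\]
where the last step uses $q\ge J^2$. So such a profile exists in this case too.

Because $c$ is balanced, for each stage $i$ we have
\[
\sum_{j\in P_i(a)}\varphi_{ij}\le a_i\varphi_i+\sqrt{a_i/q}\le\ln h+1
\qquad\text{and}\qquad
\sum_{j\in\F_q}\varphi_{ij}^2\le q\varphi_i^2+\frac1q\le\frac{J^4\ln^2h+1}{q}\le\frac14 .
\]
In particular $\varphi_{ij}\le\frac12$ for all $j$. Using $1-u\ge\exp(-u-u^2)$ again,
\[
p_i(S_i)=\prod_{j\in P_i(a)}(1-\varphi_{ij})\ge\exp(-\ln h-\tfrac54)\ge\frac1{4h}.
\]

We now show by induction that $|U_i|\ge h^{J+3-i}/8^i$ for this profile. This holds for $i=0$. If it holds for $i-1$, then \eqref{eq:blocks} gives
\[
p_i(S_i)|U_{i-1}|\ge h^{J+3-i}/8^J\ge16q^3h^{J+2-i}\ge16m_i .
\]
The set $U_i$ consists of the vertices of $U_{i-1}$ that pick no block of $S_i$. Since $c$ is not lucky, $|U_i|\ge p_i(S_i)|U_{i-1}|/2\ge|U_{i-1}|/(8h)$, which completes the induction. Thus $U_J$ is a nonempty subset of $W$ that color $c$ never covers.
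\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
A base color must appear on the prefix. By Lemmas~\ref{lem:balanced}, \ref{lem:lucky}, and~\ref{lem:light}, averaged over the random bits of the algorithm, condition (ii) of Lemma~\ref{lem:avg} holds with $\theta_j=\theta(k_j)$ and $\eta=(J+1)/q=o(1/\ln^2h)$. Condition (i) was checked in Section~\ref{sec:inst}.

For $j\ge2$ we have $b_j/b_{j-1}\le1+2/J$, and hence $(k_j-k_{j-1})/k_j\ge\ln(b_j/b_{j-1})/(1+2/J)$. Also $b_s\ge h^{\Gamma-J}/2$. Since $\Gamma=J^2$,
\[
\Lambda\ge\frac{1-2/J}{1+2/J}\,\ln h\cdot\ln\frac{b_s}{b_1}\ge\frac{J-2}{J+2}\,\ln h\cdot\big((J^2-J-1)\ln h-1\big).
\]
As $\ln h=(1-o(1))\ln n/(J+4)$, Lemma~\ref{lem:avg} shows that the ratio $\alpha=\alpha(n)$ satisfies
\[
\liminf_{n\to\infty}\frac{\alpha(n)}{\ln^2n}\ge\frac{(J-2)(J^2-J-1)}{(J+2)(J+4)^2}.
\]
This holds for every $J\ge3$, and the right side tends to $1$ as $J\to\infty$.
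\end{proof}

\begin{remark}\label{rem:known}
Using a single scale gives a lower bound of $(1-o(1))\ln n$ for both \DST and \DSC when $k^*$ is announced in advance.

In both constructions, $k^*=Mk$ at scale $k$. To see this, let $Q$ be the $Mk$ edges leaving one cluster, or the $Mk$ hyperedges containing one vertex of $W$. Then $A=\calN\setminus Q$ is not a base and certifies $k^*\le|Q|$, while $k^*\ge\opt(f)\ge Mk$. So with $s=1$ the announcement reveals nothing, and Lemma~\ref{lem:avg} applies with $\Lambda=k\theta(k)$.

For graphs, take $k=\lceil L^3\rceil$, which gives $\Lambda=\ln n-O(\ln\ln n)$. For set covers, take $b=h$, keep only its $J$ stages and its vertex types, and replace $\Gamma$ by $J$ in the weights and in $\theta(k)$. Section~\ref{sec:props} and Lemma~\ref{lem:light} are unaffected. We get $\Lambda=(J-2)\ln h$, and we let $J\to\infty$ as before.

This improves the $\Omega(\log n/\log\log n)$ bound of \cite{EGK19} for known minimum degree. It matches the impure ratio of the uniformly random coloring of \cite{CCV09}.
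\end{remark}

\section{Conclusion}
The optimal competitive ratio for packing disjoint bases online is $(1+o(1))\ln^2r$ for polymatroids and $(\frac12+o(1))\ln^2r$ for matroids. Set covers and spanning trees are already the hardest cases in their respective classes. Neither advance knowledge of the rank nor an additive loss changes the leading term.

Three questions remain. First, we have not determined the second-order term, and the $o(1)$ in Theorem~\ref{thm:upper} decays slowly. Second, how does the leading constant move from $\frac12$ to $1$ for polymatroids with $f(e)\le r^\gamma$, as $\gamma$ goes from $0$ to $1$? Third, can a deterministic algorithm achieve impure ratio $O(\log^2r)$ for all polymatroids, as it can for set covers \cite{BBJ25}?

\end{document}
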